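\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectrum-free Significance Pursuit: inference for multiple change-points under arbitrary autocorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite-sample inference for multiple change-points needs no knowledge of the autocorrelation of the noise. Spectrum-free Significance Pursuit (SSP) returns intervals which all contain a change-point with probability at least $1-\alpha$, for every sample size, every signal and every Gaussian noise process with stationary zero-mean increments. Long memory, unit roots and singular spectra are allowed. The guarantee extends to linear processes with arbitrary coefficients, given bounds on a moment and on the Fisher information of the innovations. It costs nothing to first order: unless the change-points are densely packed, SSP attains, with the exact constant, the Gaussian detection boundary of an analyst who knows the spectral density, under both short and long memory. The main tool is an upper confidence bound for the variance of a stationary sequence which is valid whatever the mean vector and the autocorrelation, and is nevertheless consistent.
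\end{abstract}

\section{Introduction}

This paper gives a method for finding regions of a time series that must contain a change-point, at a prescribed global level, when the autocorrelation of the noise is entirely unknown. We observe
\[
Y_t=f_t+Z_t,\qquad t=1,\ldots,T,
\]
and fix a degree $q\ge0$. An interval \emph{contains a change-point} if $f$ is not a polynomial of degree at most $q$ on it. The number $N$ of change-points is the least number of cuts that split $f$ into such polynomial pieces. Our coverage results assume nothing about the deterministic signal $f$. We consider two scenarios for the noise.

\begin{description}
\item[Scenario G.] \emph{Gaussian noise with an arbitrary spectrum.} The $(q+1)$th differences of $Z$ form a zero-mean stationary Gaussian process, whose autocovariance is unknown and unrestricted.
\item[Scenario L.] \emph{Linear noise with arbitrary coefficients.} The $(q+1)$th differences of $Z$ equal $\sum_{k\in\mathbb Z}\psi_k\xi_{t-k}$, where the square-summable sequence $\psi$ is unknown and unrestricted. The $\xi_t$ are i.i.d.\ with mean zero, variance one and an unknown absolutely continuous density $p$. For known constants $r\ge4$ and $K\ge2$,
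\[
\EE|\xi_t|^r\le K^r,\qquad \int (p')^2/p\le K^2 .
\]
\end{description}
Both scenarios cover ARMA noise of unknown order, fractionally integrated noise and random walks. Scenario L admits Laplace innovations, and Student innovations with more than $r$ degrees of freedom. In Scenario G we put $K=2$.

Finite-sample statements about multiple change-points are available for independent data \citep{fms14,jw24}, for data with independent signs \citep{f24b}, and for exchangeable segments \citep{hr26}. Narrowest Significance Pursuit \citep[NSP;][]{f24a}, whose inferential target we adopt, also treats dependence. For non-negatively correlated Gaussian noise it requires the long-run standard deviation, and its autoregressive version requires the order and the innovation variance. That paper singles out the estimation of the long-run variance in the presence of change-points as a difficult problem.

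Other work allows nonparametric dependence under mixing or similar conditions \citep{dev20,gf25,km25,bd26}. Self-normalised tests avoid estimating the long-run variance \citep{zjs22}, and some accommodate long memory \citep{s11,b16}. The calibration of these methods rests on limit theory or on constants governing the decay of dependence. We know of no change-point procedure whose coverage has been shown to hold uniformly over all autocovariances.

There are reasons to doubt that a useful one exists. Level shifts and long memory are easily mistaken for each other \citep{di01,bhks06}. Estimation of the long-run variance is ill-posed \citep{p02}, and standard autocorrelation-robust tests can have size one or severe power deficiencies \citep{pp16}. \citet{pp18} give conditions under which the size of such a test can be controlled, for a fixed hypothesis in a correctly specified regression. In our problem the mean is arbitrary, and many locations and scales are tested at once.

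Spectrum-free Significance Pursuit (SSP) does not estimate the long-run variance. It scans the data with a collection of filters, and bounds the noise variance of each filter from above, using that filter's values on disjoint blocks of the data. Calibrating a statistic by its own translates is an old idea: see the level-dependent thresholds of \citet{js97}, the end-of-sample test of \citet{a03} and the scale-dependent variance estimator of \citet{mc23}. We also borrow weighted Bonferroni testing on a sparse grid from \citet{jw24}, and filters that annihilate polynomials from \citet{gf25}. The new element is the variance bound. It rests on a dichotomy: either the block values concentrate, or they share a strong sinusoidal component, which is unlikely to be absent from their periodogram whatever the signal does.

We obtain three main results.
\begin{enumerate}
\item[(a)] SSP has global coverage $1-\alpha$ for every $T$, every $f$ and every noise law in the given scenario (Theorems \ref{th:cov} and \ref{th:lin}).
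\item[(b)] For any filter that has many effective degrees of freedom and meets few change-points, the Gaussian threshold of SSP is within a factor $1+o(1)$ of the threshold that uses the true covariance (Theorem \ref{th:oracle}).
\item[(c)] A single version of SSP attains the exact detection boundary for level shifts, for every memory parameter $d\in(-1/2,1/2)$. In Gaussian noise, no procedure improves on its constant, even if the spectral density is known (Theorems \ref{th:upper} and \ref{th:lower}).
\end{enumerate}

Section \ref{sec:frame} defines SSP and gives the finite-sample theory in Scenario G. Section \ref{sec:lin} treats Scenario L and shows that stationarity alone would not suffice. Section \ref{sec:det} concerns optimality. The appendix contains all proofs and a discussion of the limitations.

\section{The SSP inference framework}\label{sec:frame}

Throughout this section we work in Scenario G.

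\subsection{Generic SSP algorithm}

A \emph{filter} is a non-zero vector $h=(h_1,\ldots,h_L)$ orthogonal to all polynomials of degree at most $q$. Write
\[
U_s(h;Y)=\sum_{t=1}^L h_tY_{s+t}.
\]
The signal part $U_s(h;f)$ vanishes unless $[s+1,s+L]$ contains a change-point. Since $\sum_th_tz^t$ is divisible by $(1-z)^{q+1}$, the noise part $U_s(h;Z)$ is a fixed linear combination of $(q+1)$th differences of $Z$. It is therefore stationary in $s$. We denote its standard deviation by $\sigma(h)$.

A \emph{dictionary} $\mathcal H$ is a finite list of filters of length at most $T/2$, chosen without reference to the data. Each $h\in\mathcal H$ comes with a non-empty set of positions $\mathcal G_h\subseteq\{0,\ldots,T-L\}$, a tolerance $\eps_h\in(0,1]$ and a weight $\pi_h>0$, where $\sum_h\pi_h\le1$. Section \ref{sec:dict} gives a default choice. For $\alpha\in(0,1)$, put
\[
\gamma_h=\alpha\pi_h/7,\qquad x_h=\log(|\mathcal G_h|/\gamma_h).
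\]

\begin{algorithmic}[1]
\Function{SSP}{$Y$, $\mathcal H$, $\alpha$}
\State $\mathcal C:=\emptyset$
\For{$h\in\mathcal H$, of length $L$}
\State $m:=\lfloor T/L\rfloor$; \ $y:=(U_0(h;Y),U_L(h;Y),\ldots,U_{(m-1)L}(h;Y))$
\State $\hat\sigma(h):=$ \textsc{NoiseBound}$(y,\gamma_h,\eps_h)$
\State $\lambda_h:=\hat\sigma(h)\sqrt{2x_h}$
\State add $[s+1,s+L]$ to $\mathcal C$ for each $s\in\mathcal G_h$ with $|U_s(h;Y)|>\lambda_h$
\EndFor
\State \Return the set $\mathcal S$ of members of $\mathcal C$ that are minimal under inclusion
\EndFunction
\end{algorithmic}

Line 4 evaluates the filter on $m$ disjoint blocks. The result has the form
\begin{equation}\label{eq:y}
y=\mu+W,
\end{equation}
where $W$ is a stretch of a zero-mean stationary process with variance $\sigma^2=\sigma(h)^2$, and $\mu$ is deterministic with at most $N$ non-zero entries. As $N$ is unrestricted, line 5 must be valid for every $\mu\in\mathbb R^m$.

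\subsection{Bounding the noise level in SSP}

We now define \textsc{NoiseBound}$(y,\gamma,\eps)$. For $y\in\mathbb R^m$, let $\med(y)$ be the $\lceil m/2\rceil$th smallest of the $|y_k|$, and let
\[
R(y)=\Big(\frac1m\sum_{k=1}^my_k^2\Big)^{1/2},\qquad
A(y)=\max_{0\le j<m}\Big|\frac1m\sum_{k=1}^my_ke^{2\pi\mathrm ijk/m}\Big|.
\]
Thus $mA(y)^2$ is the largest periodogram ordinate. Set
\[
B=180K^3(\eps\gamma)^{-3/2},\qquad \theta=\eps^2/(8B^2).
\]
\begin{description}
\item[Step 1.] Form $\tilde y$ by setting to zero the $\lfloor\theta m\rfloor$ entries of $y$ that are largest in absolute value.
\item[Step 2.] Compute $\hat\sigma_1=2K\med(y)/\gamma$ and $\hat\sigma_2=(1+\eps)R(\tilde y)+BA(\tilde y)$.
\item[Step 3.] Return $\min(\hat\sigma_1,\hat\sigma_2)$.
\end{description}

\begin{prop}\label{pr:valid}
In (\ref{eq:y}), let $W$ be zero-mean, stationary and Gaussian. For every $m$, every $\mu\in\mathbb R^m$ and every autocovariance,
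\[
\PP(\hat\sigma_1<\sigma)\le\gamma\qquad\text{and}\qquad\PP(\hat\sigma_2<\sigma)\le\gamma .
\]
\end{prop}

The first bound is elementary, but it overestimates $\sigma$ by a factor of order $1/\gamma$. No fixed multiple of $\med(y)$ or $R(y)$ can avoid this, because all the $W_k$ may equal one Gaussian variable, which is below $\gamma\sigma$ in size with probability of order $\gamma$. The second bound escapes the obstruction. A common component can only go unnoticed if it is cancelled to the precision with which the periodogram measures it, and this precision improves with $m$.

\begin{theorem}\label{th:cov}
In Scenario G, for every $T$, every $f\in\mathbb R^T$, every autocovariance and every dictionary,
\[
\PP(\text{every interval in }\mathcal S\text{ contains a change-point})\ge1-\alpha .
\]
\end{theorem}

The theorem has the same reading as the coverage theorem for NSP, but the analyst supplies no information about the noise beyond the scenario. Any sub-collection of $\mathcal S$ inherits the guarantee. For example, one may select disjoint intervals, narrowest first, and their number is then a lower confidence bound for $N$. Rejecting whenever $\mathcal S\ne\emptyset$ gives a level-$\alpha$ test for change whose null hypothesis includes every Gaussian long-memory process and every Gaussian random walk without drift.

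\subsection{Comparison with thresholds based on the true covariance}

Suppose that $\sigma>0$ and let $\Sigma$ be the covariance matrix of $W$. Define its effective degrees of freedom by
\[
\nu=(\tr\Sigma)^2/\tr\Sigma^2\ \ge\ m\sigma^2/\|\Sigma\|,
\]
where $\|\cdot\|$ is the operator norm. If the autocorrelations of $W$ are square-summable, then $\nu$ is of order $m$.

\begin{prop}\label{pr:tight}
Let $W$ be as in Proposition \ref{pr:valid} and let $\mu$ have at most $N$ non-zero entries, of any size.
\begin{enumerate}
\item[(i)] If $N\le m/4$, then $\PP(\hat\sigma_1>2K\tau\sigma/\gamma)\le4/\tau^2$ for every $\tau>0$.
\item[(ii)] If $N\le\theta m$, then $\PP\{\hat\sigma_2>(1+6\eps)\sigma\}\le2(KB/\eps)^4/\nu$.
\end{enumerate}
\end{prop}

\begin{theorem}\label{th:oracle}
In Scenario G, fix $h\in\mathcal H$ with $\sigma(h)>0$, and let $m,\gamma,\eps,B,\theta,\nu$ be the quantities attached to it. Suppose that $N\le\theta m$, and that $M$ positions $s\in\mathcal G_h$ satisfy
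\begin{equation}\label{eq:snr}
\frac{|U_s(h;f)|}{\sigma(h)}>(1+6\eps)\sqrt{2x_h}+\sqrt{2\log(M/\beta)}
\end{equation}
for some $\beta\in(0,1)$. With probability at least $1-\beta-2(KB/\eps)^4/\nu$, each of the $M$ windows $[s+1,s+L]$ contains an interval of $\mathcal S$.

If only $N\le m/4$ is assumed, the statement holds with $2K\tau/\gamma$ in place of $1+6\eps$ and $4/\tau^2$ in place of $2(KB/\eps)^4/\nu$.
\end{theorem}

An analyst who knew the covariance and used the same dictionary would obtain (\ref{eq:snr}) with $\eps=0$. The second part of the theorem places no condition on the spectrum. For the default dictionary, it loses a factor that is polylogarithmic in $T$.

\section{SSP with non-Gaussian noise}\label{sec:lin}

\subsection{Linear processes}

In Scenario L we have $U_s(h;Z)=\sum_kc_k\xi_{s-k}$ for an unknown sequence $c$. Its tails are close to Gaussian only if no single $c_k$ dominates, and this too can be certified from the data. Let
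\[
\nabla h=(h_1,h_2-h_1,\ldots,h_L-h_{L-1},-h_L).
\]
This is a filter, and $U_s(\nabla h;Y)=U_s(h;Y)-U_{s+1}(h;Y)$. We will show that $\max_kc_k^2\le\sigma(h)\sigma(\nabla h)$, and both factors on the right can be bounded by \textsc{NoiseBound}. Define
\[
\Lambda_x(\sigma,\sigma')=\sigma\sqrt{2x}+K(1+x)e^{x/r}\sigma^{1/2+1/r}(\sigma')^{1/2-1/r}.
\]

\begin{prop}\label{pr:tail}
In Scenario L, $\PP\{|U_s(h;Z)|>\Lambda_x(\sigma(h),\sigma(\nabla h))\}\le3e^{-x}$ for every filter $h$ and every $x>0$.
\end{prop}

In this scenario we also run lines 4--5 for $\nabla h$, with the same $\gamma_h$ and $\eps_h$, and we replace line 6 by $\lambda_h:=\Lambda_{x_h}(\hat\sigma(h),\hat\sigma(\nabla h))$.

\begin{theorem}\label{th:lin}
Propositions \ref{pr:valid} and \ref{pr:tight} hold for the block vectors $y$ arising in Scenario L. The modified algorithm has the coverage stated in Theorem \ref{th:cov}, for every $T$, $f$ and $\psi$, and every innovation density allowed in Scenario L.
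\end{theorem}

\subsection{Stationarity alone is not enough}

The autocovariance can be left free, but the whole law of the noise cannot.

\begin{prop}\label{pr:imp}
Let $q=0$. Suppose a procedure reports an interval with probability at most $\alpha$ whenever $f=0$ and $Z$ is strictly stationary with mean zero and sub-Gaussian tails. Then for every $\delta>0$ there is a signal with one jump of size $\delta$ for which, in standard Gaussian white noise, the procedure reports an interval with probability at most $\alpha T/(T-1)$.
\end{prop}

A general stationary process can produce isolated jumps of its own. In Scenarios G and L, noise that is likely to produce a large filter value in one place must also produce sizeable values in many other places.

\section{Detection consistency and optimality of SSP}\label{sec:det}

\subsection{The default dictionary}\label{sec:dict}

Fix an enumeration $w^{(1)},w^{(2)},\ldots$ of all filters with integer entries, and let $b_i=\lfloor Te^{-\sqrt i}\rfloor$ for $i\ge1$. The filter with index $(n,i)$ is obtained by repeating each entry of $w^{(n)}$ exactly $b_i$ times. Repetition preserves orthogonality to polynomials. The default dictionary consists of all such filters with $n\le\log T$, $b_i\ge1$ and length at most $T/2$. We take
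\[
\pi_h=\frac1{n(n+1)i(i+1)},\qquad\eps_h=\frac1{\log(i+2)},
\]
and let $\mathcal G_h$ consist of the multiples of $\lceil b_i/i\rceil$ in $[0,T-L]$. There are $O(\log^3T)$ filters, and each needs cumulative sums and a fast Fourier transform. If $w^{(n)}$ has $O(n)$ entries, the running time is $T$ times a power of $\log T$.

\subsection{Level shifts under short and long memory}

Let $q=0$. The following assumption is used for power only, and SSP is not told $d$, $g_0$ or $g$.

\begin{assumption}\label{as:g}
$Z$ is a fixed stationary process with $\EE Z_0Z_k=(2\pi)^{-1}\int_{-\pi}^{\pi}e^{\mathrm ik\omega}g(\omega)\,d\omega$. For some $d\in(-1/2,1/2)$, the function $|\omega|^{2d}g(\omega)$ is bounded away from zero and infinity, and tends to $g_0$ as $\omega\to0$.
\end{assumption}

When $d=0$, $g_0$ is the long-run variance. For a function $w$ on $\mathbb R$ with Fourier transform $\hat w$, put
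\[
\|w\|_a^2=\frac1{2\pi}\int|\hat w(z)|^2|z|^a\,dz .
\]
Let $\mathcal W$ be the space of odd step functions supported in $[-1,1]$ with rational breakpoints. With $J(t)=\frac12\operatorname{sign}(t)1\{|t|\le1\}$, define
\[
\mathcal E_d=\sup_{w\in\mathcal W\setminus\{0\}}\langle w,J\rangle^2/\|w\|_{-2d}^2 .
\]
Then $0<\mathcal E_d\le\|J\|_{2d}^2<\infty$ and $\mathcal E_0=1/2$.

Call a change-point $\eta$ \emph{$\ell$-isolated} if $\ell\le\eta\le T-\ell$ and $f$ is constant on each of $[\eta-\ell+1,\eta]$ and $[\eta+1,\eta+\ell]$. If its jump is $\delta$, its \emph{strength} is
\[
\Delta=|\delta|\,\big(\mathcal E_d\,\ell^{1-2d}/g_0\big)^{1/2}.
\]
In the next two theorems, $\alpha$ and $\zeta\in(0,1)$ are fixed, while $f$, $\ell$ and $M$ may depend on $T$. We suppose that $\ell\to\infty$ and $T/\ell\to\infty$.

\begin{theorem}\label{th:upper}
Let Assumption \ref{as:g} hold and let $N\le(T/\ell)\log^{-13}(T/\ell)$. In Scenario L, suppose also that $\ell\ge T^\kappa$ for some fixed $\kappa>4/\{4+(1+2d)(r-2)\}$. Consider any $M$ change-points that are $\ell$-isolated and have strength
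\begin{equation}\label{eq:bdry}
\Delta\ge(1+\zeta)\Big\{\sqrt{2\log(T/\ell)}+\sqrt{2\log M}\Big\}.
\end{equation}
With probability tending to one, SSP with the default dictionary reports, for each such $\eta$, an interval inside $[\eta-\ell+1,\eta+\ell]$.
\end{theorem}

On the coverage event, each of these intervals contains its $\eta$. The remaining change-points may have any sizes and spacings.

\begin{theorem}\label{th:lower}
Let $Z$ be Gaussian and satisfy Assumption \ref{as:g}, and let
\[
0<\Delta\le(1-\zeta)\sqrt{2\log(T/\ell)}.
\]
Consider any procedure, possibly depending on $g$, $\ell$ and $\Delta$, that reports an interval with probability at most $\alpha$ when $f=0$. There are signals with $O(1)$ change-points, one of them $\ell$-isolated with strength $\Delta$, for which the procedure reports an interval with probability at most $\alpha+o(1)$.
\end{theorem}

The detection boundary is therefore $\Delta=\sqrt{2\log(T/\ell)}$, whether the spectrum is known or completely unrestricted. For $d=0$, condition (\ref{eq:bdry}) agrees to first order with the condition of \citet{jw24} for independent Gaussian noise of known variance, the long-run variance taking the place of the variance. That the spectral density at zero governs bump detection under a known short-memory covariance was shown by \citet{empw20}.

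We note three consequences for Scenario G.
\begin{enumerate}
\item[(a)] Theorem \ref{th:upper} can be applied with the smallest $\ell$ that satisfies (\ref{eq:bdry}). For $d=0$, $M=1$ and $\delta\to0$, this bounds the length of the interval by about $8g_0\delta^{-2}\log(T/\ell)$.
\item[(b)] Letting $T/\ell$ diverge slowly shows that a single change at a fixed fraction of the sample is detected whenever $\delta^2T^{1-2d}\to\infty$. There is no logarithmic loss.
\item[(c)] If $Z$ is a random walk with increment variance $\sigma^2$, apply Theorem \ref{th:oracle} to the filter $(-1,1)$, for which $\nu=m$. The same procedure then detects a single jump of size $(1+\zeta)\sigma\sqrt{2\log T}$, which is the sparse normal means boundary for the differenced data.
\end{enumerate}

\appendix
\section*{Appendix}

\section{Proofs of results of Sections \ref{sec:frame} and \ref{sec:lin}}

We prove Propositions \ref{pr:valid} and \ref{pr:tight} for both scenarios at once. Proposition \ref{pr:valid} is trivial if $\sigma=0$, so we rescale to $\sigma=1$. We may write
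\[
W=C\xi,\qquad\Sigma=CC^\top,
\]
where $C$ is a finite matrix with rows of unit norm. The coordinates of $\xi$ are i.i.d.\ with mean zero, variance one, fourth moment at most $K^4$ and Fisher information at most $K^2$.

In Scenario G, take $C=\Sigma^{1/2}$. In Scenario L, the representation holds when $\psi$ has finite support. For general $\psi$, truncation gives stationary approximations that converge to $W$ in $L^4$. The moment bounds below pass to the limit. So do the probability bounds in Proposition \ref{pr:valid}, by the portmanteau theorem, because we prove them for open sets of values of $y/\sigma$.

A linear form in $\xi$ with unit variance has fourth moment at most $\max(3,\EE\xi_1^4)\le K^4$. We use this fact without further comment.

\begin{lemma}\label{le:thin}
Let $u$ be a unit vector and let $F$ be a Borel set that meets every line parallel to $u$ in a set of diameter at most $D$. Then $\PP(\xi\in F)\le KD/2$.
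\end{lemma}

\begin{proof}
The joint density of $\xi$ is integrable and has an integrable weak derivative in direction $u$, equal to the density times $\sum_ku_k(p'/p)(\xi_k)$. On almost every line parallel to $u$, the density is essentially bounded by half the integral of the absolute value of this derivative along the line. Integrating over the lines gives
\[
\PP(\xi\in F)\le\frac D2\,\EE\Big|\sum_ku_k(p'/p)(\xi_k)\Big|\le\frac{KD}2,
\]
since the scores are independent with mean zero and variance at most $K^2$.
\end{proof}

Let $\omega_j=2\pi j/m$. Among the vectors $(\cos k\omega_j)_{k=1}^m$ and $(\sin k\omega_j)_{k=1}^m$, $0\le j<m$, let $\mathbf e$ maximise $\Var\langle\mathbf e,W\rangle$. Write this maximum as $m^2v^2$, with $v\ge0$.

\begin{lemma}\label{le:toep}
$\|\Sigma\|\le36mv^2$.
\end{lemma}

\begin{proof}
Let $F$ be the spectral measure of $W$, so that $u^\top\Sigma u=\int|\hat u|^2dF$ with $\hat u(\omega)=\sum_ku_ke^{\mathrm i\{k-(m+1)/2\}\omega}$. Partition the circle into arcs $I_j$ of length $2\pi/m$ centred at the $\omega_j$. On $I_j$ we have $|\sum_ke^{\mathrm ik(\omega-\omega_j)}|\ge2m/\pi$. Hence
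\[
\frac{4m^2}{\pi^2}F(I_j)\le\EE\Big|\sum_kW_ke^{-\mathrm ik\omega_j}\Big|^2\le2m^2v^2,
\]
so $F(I_j)\le\pi^2v^2/2$. Next, as in the large sieve argument of \citet{g67},
\[
\sup_{I_j}|\hat u|^2\le\frac m{2\pi}\int_{I_j}|\hat u|^2+2\int_{I_j}|\hat u||\hat u'|.
\]
Over the whole circle, $\int|\hat u|^2=2\pi\|u\|^2$ and $\int|\hat u'|^2\le2\pi(m/2)^2\|u\|^2$. By the Cauchy--Schwarz inequality, $\sum_j\sup_{I_j}|\hat u|^2\le(1+2\pi)m\|u\|^2$. The result follows because $(1+2\pi)\pi^2/2<36$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{pr:valid}.}
Lemma \ref{le:thin}, with $u$ the $k$th row of $C$, gives $\PP(|y_k|<t)\le Kt$. If $\med(y)<t$, then at least $m/2$ entries satisfy $|y_k|<t$. By Markov's inequality this has probability at most $2Kt$. Taking $t=\gamma/(2K)$ proves the claim for $\hat\sigma_1$.

For $S\subseteq\{1,\ldots,m\}$, let $y^S$ be $y$ with the entries in $S$ set to zero. The event $\{\hat\sigma_2<1\}$ implies that $y$ lies in the open set
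\[
\mathcal O=\{y:\ (1+\eps)R(y^S)+BA(y^S)<1\text{ for some }S\text{ with }|S|\le\theta m\}.
\]
We show that $\PP(y\in\mathcal O)\le\gamma$, distinguishing two deterministic cases. Put
\[
v_0=\frac{3K}{\gamma B}=\frac{\eps^{3/2}\gamma^{1/2}}{60K^2}.
\]

\emph{Case 1: $v\le v_0$.} Let $H^2=K^4/\eps$ and define
\[
\varphi(z)=2H^2\{1-\cos(z/H)\},\qquad Q=\frac1m\sum_k\varphi(y_k).
\]
Then $\varphi(z)\le\min(z^2,4H^2)$, $|\varphi'|\le2H$ and $|\varphi''|\le2$. On $\mathcal O$,
\begin{equation}\label{eq:Qsmall}
Q\le(1+\eps)^{-2}+4H^2\theta\le1-\frac{3\eps}4+\frac\eps{12}=1-\frac{2\eps}3 .
\end{equation}
Let $\chi=\EE e^{\mathrm iW_k/H}$ and let $W_k'$ be an independent copy of $W_k$. Whatever the value of $\mu_k$,
\begin{align*}
\EE\varphi(\mu_k+W_k)&\ge2H^2(1-|\chi|)\ge H^2(1-|\chi|^2)\\
&=H^2\,\EE\Big(1-\cos\frac{W_k-W_k'}H\Big)\ge1-\frac{2K^4+6}{24H^2}.
\end{align*}
The last step uses $1-\cos z\ge z^2/2-z^4/24$. Therefore
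\begin{equation}\label{eq:EQ}
\EE Q\ge1-\eps/6 .
\end{equation}

To bound the variance, regard $Q$ as a function of $\xi$. We have $|\partial_j^2Q|\le M_j:=2\|C_{\cdot j}\|^2/m$, where $C_{\cdot j}$ is the $j$th column of $C$. Let $Q_j$ and $D_j$ be the values of $Q$ and $\partial_jQ$ when $\xi_j$ is set to zero. Both are independent of $\xi_j$, and
\[
|Q-Q_j|\le|D_j||\xi_j|+M_j\xi_j^2/2,\qquad|D_j|\le|\partial_jQ|+M_j|\xi_j| .
\]
The Efron--Stein inequality \citep[Theorem 3.1]{blm13} now gives
\[
\Var Q\le\sum_j\EE(Q-Q_j)^2\le4\,\EE\sum_j(\partial_jQ)^2+(4+K^4/2)\sum_jM_j^2 .
\]
The gradient of $Q$ is $m^{-1}C^\top(\varphi'(y_k))_k$, so $\sum_j(\partial_jQ)^2\le4H^2\|\Sigma\|/m$. Also $\|C_{\cdot j}\|^2\le\|\Sigma\|$ and $\sum_j\|C_{\cdot j}\|^2=m$, so $\sum_jM_j^2\le4\|\Sigma\|/m$.Using $K^4\ge16$ and Lemma \ref{le:toep}, we get
\[
\Var Q\le\frac{19K^4\|\Sigma\|}{\eps m}\le\frac{684K^4v_0^2}\eps .
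\]
By (\ref{eq:Qsmall}), (\ref{eq:EQ}) and Chebyshev's inequality,
\[
\PP(y\in\mathcal O)\le4\Var Q/\eps^2\le2736K^4v_0^2/\eps^3<\gamma .
\]

\emph{Case 2: $v>v_0$.} Let $u=C^\top\mathbf e/\|C^\top\mathbf e\|$ and $\rho=Cu$. Then $\langle\mathbf e,\rho\rangle=mv$ and $|\rho_k|\le1$ for all $k$. Moving $\xi$ by $tu$ moves $y$ by $t\rho$.

Suppose that $y$ and $y'=y+t\rho$ both lie in $\mathcal O$, with sets $S$ and $S'$. Put $z=(y')^{S'}-y^S$. The definition of $\mathcal O$ gives $|\langle\mathbf e,z\rangle|\le2m/B$ and $\|z\|\le2\sqrt m$. Outside $S\cup S'$ we have $t\rho=z$, so
\[
t\langle\mathbf e,\rho\rangle=\langle\mathbf e,z\rangle+\sum_{k\in S\cup S'}\mathbf e_k(t\rho_k-z_k).
\]
Since $|S\cup S'|\le2\theta m$ and $2\sqrt{2\theta}=\eps/B$, it follows that
\[
|t|mv\le\frac{2m}B+2\theta m|t|+\sqrt{2\theta m}\cdot2\sqrt m\le\frac{3m}B+2\theta m|t| .
\]
As $2\theta\le v_0/2$, we obtain $|t|\le6/(Bv_0)=2\gamma/K$. Lemma \ref{le:thin} applied to $\{\xi:\mu+C\xi\in\mathcal O\}$ yields $\PP(y\in\mathcal O)\le\gamma$. \hfill$\square$

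\medskip
\noindent\textbf{Proof of Proposition \ref{pr:tight}.}
(i) If $\med(y)>\tau$, then more than $m/2$ entries exceed $\tau$ in size, and at least $m/4$ of these have $\mu_k=0$. The expected number of $k$ with $|W_k|>\tau$ is at most $m/\tau^2$. Markov's inequality gives the claim.

(ii) Let $S_0$ be the support of $\mu$, so $|S_0|\le\lfloor\theta m\rfloor$. Removing the largest entries minimises the norm, whence $R(\tilde y)\le R(y^{S_0})\le R(W)$. The vector $\tilde y-W$ has at most $2\theta m$ non-zero entries and norm at most $2\sqrt mR(W)$. Thus $A(\tilde y)\le A(W)+2\sqrt{2\theta}R(W)$, and
\begin{equation}\label{eq:s2}
\hat\sigma_2\le(1+2\eps)R(W)+BA(W).
\end{equation}
The variance formula for a quadratic form gives $\Var R(W)^2\le K^4\tr\Sigma^2/m^2=K^4/\nu$.

Let $F_j=\sum_kW_ke^{\mathrm ik\omega_j}$. Applying Minkowski's inequality to the squares of its real and imaginary parts gives $\EE|F_j|^4\le K^4(\EE|F_j|^2)^2$. The numbers $\EE|F_j|^2/m$ are the diagonal entries of $\Sigma$ in an orthonormal basis, so their squares sum to at most $\tr\Sigma^2$. Hence
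\[
\EE A(W)^4\le m^{-4}\sum_j\EE|F_j|^4\le K^4/\nu .
\]
It follows that
\[
\PP\{R(W)>1+\eps\}\le\frac{K^4}{4\eps^2\nu},\qquad\PP\{BA(W)>\eps\}\le\frac{(KB/\eps)^4}\nu .
\]
Outside these two events, (\ref{eq:s2}) is at most $(1+2\eps)(1+\eps)+\eps\le1+6\eps$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{pr:tail}.}
Write $U_s(h;Z)=\sum_kc_k\xi_{s-k}$, $\sigma=\sigma(h)$ and $\sigma'=\sigma(\nabla h)$. Then $\sum_kc_k^2=\sigma^2$ and $\sum_k(c_k-c_{k-1})^2=(\sigma')^2$. We may assume $\sigma>0$. Since $c_k\to0$ in both directions, for every $j$,
\[
2c_j^2\le\sum_k|c_k^2-c_{k-1}^2|\le2\sigma\sigma' .
\]
Consequently $(\sum_k|c_k|^r)^{1/r}\le\sigma^{1/2+1/r}(\sigma')^{1/2-1/r}$.

Put $t=Ke^{x/r}\sigma^{1/2+1/r}(\sigma')^{1/2-1/r}$, so that $\sum_k\EE|c_k\xi_{s-k}|^r\le t^re^{-x}$. The probability that some term exceeds $t$ in size is at most $e^{-x}$. Replace such terms by zero. The resulting sum has mean at most $t$ in size and variance at most $\sigma^2$, and its centred terms are bounded by $2t$. By Bernstein's inequality \citep[Theorem 2.10]{blm13}, it deviates from its mean by more than $\sigma\sqrt{2x}+2tx/3$ with probability at most $2e^{-x}$. Finally, $t+2tx/3\le(1+x)t$. \hfill$\square$

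\medskip
\noindent\textbf{Proof of Theorems \ref{th:cov} and \ref{th:lin}.}
Let $\lambda_h^*$ be the threshold computed with the true standard deviations. The threshold is non-decreasing in these, so Proposition \ref{pr:valid} gives $\PP(\lambda_h<\lambda_h^*)\le4\gamma_h$. By the Gaussian tail bound, or by Proposition \ref{pr:tail},
\[
\PP\Big\{\max_{s\in\mathcal G_h}|U_s(h;Z)|>\lambda_h^*\Big\}\le3|\mathcal G_h|e^{-x_h}=3\gamma_h .
\]
These exceptional events have total probability at most $\sum_h7\gamma_h\le\alpha$. Outside them, a window without a change-point has $|U_s(h;Y)|=|U_s(h;Z)|\le\lambda_h$, and it is not added to $\mathcal C$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:oracle}.}
At each of the $M$ positions, the noise reduces $U_s(h;Y)\operatorname{sign}U_s(h;f)$ by more than $\sigma(h)\sqrt{2\log(M/\beta)}$ with probability at most $\beta/M$. Proposition \ref{pr:tight} bounds $\lambda_h$ from above. Outside the exceptional events, all $M$ windows belong to $\mathcal C$, and every member of $\mathcal C$ contains a minimal one. \hfill$\square$

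\medskip
\noindent\textbf{Proof of Proposition \ref{pr:imp}.}
Add to standard Gaussian white noise an independent square wave with values $\pm\delta/2$, period $2T$ and uniformly random integer phase. The sum is an admissible noise process. With probability $(T-1)/T$, the wave has exactly one jump in $[1,T]$. Conditioning on the phase shows that the average reporting probability over these one-jump signals is at most $\alpha T/(T-1)$. \hfill$\square$

\section{Proofs of results of Section \ref{sec:det}}

For a finitely supported sequence $h$, write $\hat h(\omega)=\sum_th_te^{\mathrm it\omega}$.

\begin{lemma}\label{le:scale}
Let $w\ne0$ be an odd step function with compact support, and let $h_t=w((t-1/2)/\ell)$ for $t\in\mathbb Z$. Let $|a|<1$, and let $G\ge0$ be such that $G(\omega)|\omega|^{-a}$ is bounded on $[-\pi,\pi]$ and tends to $G_0>0$ at zero. Put $V=G_0\|w\|_a^2$. As $\ell\to\infty$,
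\[
\frac1{2\pi}\int_{-\pi}^\pi|\hat h|^2G\sim V\ell^{1-a}.
\]
Moreover, there are finite constants $V_D$, $D=1,2,\ldots$, with $V_D\to V$, such that for each fixed $D$, uniformly over finitely supported sequences $u$,
\[
\frac1{2\pi}\int_{-\pi}^\pi|\hat h(\omega)|^2|\hat u(D\ell\omega)|^2G(\omega)\,d\omega\le\{V_D+o(1)\}\ell^{1-a}\|u\|^2 .
\]
\end{lemma}

\begin{proof}
The sequence $h$ sums to zero, has bounded variation and is supported on $O(\ell)$ points around the origin. Hence $|\hat h(\omega)|\lesssim\min(\ell^2|\omega|,|\omega|^{-1})$ on $[-\pi,\pi]$. Also $\hat h(z/\ell)/\ell\to\hat w(z)$ locally uniformly. The functions
\[
\Phi_\ell(z)=\ell^{a-2}|\hat h(z/\ell)|^2G(z/\ell)\,1\{-\pi\ell<z\le\pi\ell\}
\]
are therefore bounded by a constant times $\min(|z|^{2+a},|z|^{a-2})$. They converge uniformly to the continuous function $\Phi(z)=G_0|\hat w(z)|^2|z|^a$. Dominated convergence gives the first claim.

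For the second, substitute $\vartheta=D\ell\omega$ and use the periodicity of $\hat u$. The left-hand side is at most
\[
\ell^{1-a}\|u\|^2\sup_\vartheta\frac1D\sum_{k\in\mathbb Z}\Phi_\ell\Big(\frac{\vartheta+2\pi k}D\Big).
\]
The supremum converges to the same expression with $\Phi$ in place of $\Phi_\ell$, which we call $V_D$. These sums are Riemann sums of mesh $2\pi/D$ for $(2\pi)^{-1}\int\Phi=V$. Continuity of $\Phi$ and the tail bound give $V_D\to V$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:upper}.}
Write $u=\log(T/\ell)$. By scaling and rational approximation, there is an integer-valued $w\in\mathcal W$ with
\[
\langle w,J\rangle/\|w\|_{-2d}\ge\mathcal E_d^{1/2}/(1+\zeta/2).
\]
It is constant on each of $2k$ equal cells of $[-1,1]$, for some $k$, and its values form the filter $w^{(n)}$ for some fixed $n$. Let $i$ be the first index with $(k+1/i)b_i\le\ell$. Let $h$ be the filter with index $(n,i)$, which is in the dictionary for large $T$, and put $\ell'=kb_i$.

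Successive values of $e^{-\sqrt i}$ have ratio tending to one. Hence $i\sim u^2$ and $\ell'\sim\ell$, and the quantities attached to $h$ satisfy
\begin{gather*}
m\asymp e^u,\qquad\gamma\asymp u^{-4},\qquad\eps\asymp1/\log u,\qquad x_h=u+O(\log u),\\
B\asymp u^6\log^{3/2}u,\qquad\theta\asymp u^{-12}\log^{-5}u .
\end{gather*}
In particular, $N\le\theta m$ for large $T$. Lemma \ref{le:scale}, at scale $\ell'$ with $G=g$, $a=-2d$ and $D=2$, gives
\[
\sigma(h)^2\sim g_0\|w\|_{-2d}^2\,\ell^{1+2d},\qquad\|\Sigma\|=O(\ell^{1+2d}).
\]
Thus $\nu\gtrsim e^u$ and $(KB/\eps)^4/\nu\to0$.

For each of the $M$ change-points $\eta$, there is $s\in\mathcal G_h$ with $0\le\eta-\ell'-s<b_i/i$. Its window lies inside $[\eta-\ell+1,\eta+\ell]$. Since $h$ is bounded and sums to zero, $|U_s(h;f)|=|\delta|\ell\{\langle w,J\rangle+o(1)\}$. Therefore, uniformly over the $M$ change-points,
\begin{equation}\label{eq:margin}
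\frac{|U_s(h;f)|}{\sigma(h)}\ge\frac{1+\zeta+o(1)}{1+\zeta/2}\Big(\sqrt{2u}+\sqrt{2\log M}\Big).
\end{equation}
In Scenario G, Theorem \ref{th:oracle} with $\beta=1/u$ completes the proof.

In Scenario L, $\nabla h$ has a bounded number of non-zero entries, of bounded size, so $\sigma(\nabla h)=O(1)$. By Proposition \ref{pr:tight}, with $\tau=u$ in part (i), we have $\hat\sigma(h)\le(1+6\eps)\sigma(h)$ and $\hat\sigma(\nabla h)=O(u^5)$ with probability tending to one. By Proposition \ref{pr:tail} with $x=\log(Mu)$, the noise at all $M$ positions is at most $\Lambda_x(\sigma(h),\sigma(\nabla h))$, with probability at least $1-3/u$.

As $M\le T/\ell$, the second terms in this bound and in $\lambda_h$ are, after division by $\sigma(h)$, at most
\[
u^{O(1)}(T/\ell)^{1/r}\,\ell^{-(1+2d)(r-2)/(4r)} .
\]
This tends to zero by the condition on $\kappa$. The first terms sum to $\sigma(h)\{1+o(1)\}(\sqrt{2u}+\sqrt{2\log M})$. By (\ref{eq:margin}), all $M$ windows belong to $\mathcal C$ with probability tending to one. \hfill$\square$

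\medskip
The lower bound needs a dual description of $\mathcal E_d$.

\begin{lemma}\label{le:dual}
There are odd, compactly supported step functions $x$ that equal $J$ on $(-1,1)$ and have $\|x\|_{2d}^2$ arbitrarily close to $\mathcal E_d$.
\end{lemma}

\begin{proof}
For $|a|<1$, let $\mathbb H_a$ be the Hilbert space of real odd tempered distributions whose Fourier transforms lie in $L^2(|z|^adz)$, with norm $\|\cdot\|_a$. The spaces $\mathbb H_a$ and $\mathbb H_{-a}$ are dual under the $L^2$ pairing. We use two standard facts.

First, odd compactly supported step functions with rational breakpoints are dense in $\mathbb H_a$. Indeed, odd smooth functions with compact support are dense. The Fourier transforms of their step approximations converge pointwise and are dominated by a constant times $\min(|z|,|z|^{-1})$.

Second, multiplication by the indicator of $[-1,1]$, denoted by $\mathsf P$, is bounded on $\mathbb H_a$. On the Fourier side it is a difference of two modulated Hilbert transforms, and the Hilbert transform is bounded on $L^2(|z|^adz)$ for $|a|<1$ \citep{hmw73}.

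The functional $w\mapsto\langle w,J\rangle$ on $\mathcal W\subset\mathbb H_{-2d}$ has norm $\mathcal E_d^{1/2}$. By the Hahn--Banach theorem it is represented by some $x_0\in\mathbb H_{2d}$ with $\|x_0\|_{2d}^2=\mathcal E_d$. For every step function $w$ as above, $\mathsf Pw\in\mathcal W$, so
\[
\langle w,\mathsf Px_0\rangle=\langle\mathsf Pw,x_0\rangle=\langle w,J\rangle .
\]
Hence $\mathsf Px_0=J$. If step functions $x_n$ converge to $x_0$, then the functions $J+x_n-\mathsf Px_n$ have the required form and also converge to $x_0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:lower}.}
Take $x$ from Lemma \ref{le:dual} with $\|x\|_{2d}^2\le(1+\zeta/2)\mathcal E_d$, and apply Lemma \ref{le:scale} to it with $G=1/g$ and $a=2d$. Choose an even $D$ so large that $x$ is supported in $[-D/2,D/2]$ and $V_D\le(1+\zeta)\mathcal E_d/g_0$.

Let $m=\lfloor T/(D\ell)\rfloor$ and let $\delta>0$ correspond to strength $\Delta$. For $k=1,\ldots,m$, define
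\[
\eta_k=(k-1/2)D\ell,\qquad f^{(k)}_t=\delta\,x\big((t-\eta_k-1/2)/\ell\big).
\]
Each $f^{(k)}$ has $O(1)$ change-points, and $\eta_k$ is $\ell$-isolated with strength $\Delta$.

Let $\Gamma$ be the covariance matrix of $(Z_1,\ldots,Z_T)$. For any $z\in\mathbb R^T$, Parseval's identity and the Cauchy--Schwarz inequality give
\[
z^\top\Gamma^{-1}z=\sup_{w\ne0}\frac{\langle w,z\rangle^2}{w^\top\Gamma w}\le\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat z|^2}g .
\]
Apply this to linear combinations of the $f^{(k)}$. By Lemma \ref{le:scale}, the matrix $\mathsf G$ with entries $f^{(j)\top}\Gamma^{-1}f^{(k)}$ satisfies, for large $T$,
\[
\|\mathsf G\|\le\{1+\zeta+o(1)\}\Delta^2\le E:=2(1-\zeta)\log m .
\]

The vector $(f^{(j)\top}\Gamma^{-1}Y)_{j=1}^m$ is sufficient for the family $0,f^{(1)},\ldots,f^{(m)}$. Its law is $N(0,\mathsf G)$ under $f=0$ and $N(\mathsf Ge_k,\mathsf G)$ under $f^{(k)}$, where $e_k$ is the $k$th unit vector. These laws are obtained from $X\sim N(0,I)$ and $X\sim N(\sqrt Ee_k,I)$, respectively, by adding an independent $N(0,\mathsf G-\mathsf G^2/E)$ vector to $\mathsf GX/\sqrt E$. The total variation distance between the null law and the uniform mixture of the alternatives is therefore at most
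\[
\EE|\mathcal L-1|,\qquad\mathcal L=\frac1m\sum_{k=1}^me^{\sqrt EX_k-E/2},\quad X\sim N(0,I).
\]
This is the classical sparse normal means problem; see for example \citet{ds01}. For completeness, let $s=1+\zeta$. The inequality of \citet{be65} states that $\EE|\sum_kX_k'|^s\le2\sum_k\EE|X_k'|^s$ for independent centred variables $X_k'$ and $1\le s\le2$. It gives
\[
\EE|\mathcal L-1|^s\le8m^{1-s}e^{s(s-1)E/2}=8m^{-\zeta^3}\to0 .
\]
The average over $k$ of the reporting probability under $f^{(k)}$ is thus at most $\alpha+o(1)$. \hfill$\square$

\section{Discussion}

\paragraph{Size of the constants.}
The coverage results hold at every sample size, but the constants are crude. For $\alpha=0.1$, $B$ is of the order of $10^6$ or more. At everyday sample sizes $\hat\sigma_1$ will be the smaller bound, and the thresholds will be inflated by a factor of order $1/\gamma$. The first-order efficiency of SSP is an asymptotic statement, and we make no claim about its practical power on short series.

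Some polynomial cost in $1/\gamma$ is unavoidable for the variance bound. The stationary law $N(0,I+\tau^2\mathbf 1\mathbf 1^\top)$ on $\mathbb R^m$ has density at least $(1+m\tau^2)^{-1/2}$ times that of $N(0,I)$. Take $\gamma<1/2$ and $1+m\tau^2=1/(4\gamma^2)$. Under white noise, any bound that is valid at level $\gamma$ must then satisfy
\[
\hat\sigma^2\ge1+\{1/(4\gamma^2)-1\}/m
\]
with probability at least $1/2$. Consistency therefore requires $m\gamma^2\to\infty$ when $\gamma\to0$.

\paragraph{Dense change-points.}
The power results need some restriction on $N$, since a typical path of a stationary Gaussian process is itself a signal with a change at every point. The exponent $13$ in Theorem \ref{th:upper} is a product of our constants and is surely not optimal.

\paragraph{Other regressors.}
The coverage proof uses only that one filter annihilates the null model at every position. Seasonal terms can therefore be added by taking filters that are orthogonal to them as well. Arbitrary design matrices, which NSP allows when the noise level is known, are not covered here. Which designs admit spectrum-free inference remains open.

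\end{document}
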